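\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\head}[1]{\par\medskip\noindent\textit{#1}\\}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Symmetric Stable L\'evy Flights in a Potential:\\[1mm]
Sharp Conditions for the Feynman Path Integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the real-time propagator of a particle with kinetic energy $|p|^\alpha/\alpha$, $1<\alpha<2$, in $n$ dimensions, for potentials whose Fourier transform is a measure with a finite moment of order $s\ge0$. The Hamiltonian approach shows that the propagator is a continuous function if $s\ge n-(n+1)\alpha/2$, and that the time-sliced path integrals converge to it pointwise if $s\ge n-n\alpha/2$. Neither condition can be lowered. Under the first one we also prove the Van Vleck formula of the Lagrangian approach, with an error bound.
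\end{abstract}

\section{Introduction}

Random motions whose jumps have infinite variance are described on large scales by stable laws, and their generator is a fractional power of the Laplacian \cite{metzler}. The same operator serves as the kinetic energy in Laskin's quantum mechanics over L\'evy paths \cite{laskin}, in lattices with long-range hopping and in certain optical cavities \cite{models}. In suitable units the wave function obeys
\begin{equation}
i\frac{\partial\Psi}{\partial t}=\frac1\alpha(-\nabla^2)^{\frac\alpha2}\Psi+V(x)\Psi,
\qquad x\in\R^n,\quad 1<\alpha<2. \label{eq}
\end{equation}

The free particle was treated by Hatzinikitas \cite{hatz} in two ways. Time slicing of the Hamiltonian gave the Euclidean propagator in $n$ dimensions. A formal expansion of the action to second order gave a semiclassical amplitude in one dimension. The large-distance behaviour of the free real-time kernel, and its dispersive estimates, are known from harmonic analysis \cite{free}. This kernel grows with the distance, in contrast to the case $\alpha=2$.

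With a bounded potential the Euclidean kernel is controlled by the Feynman--Kac formula. In real time Trotter's formula only gives convergence of the sliced wave functions in $L^2$ \cite{nelson}, which does not even imply that the propagator is a function. For $\alpha=2$, convergence of the kernels was proved by Fujiwara for smooth potentials and short times \cite{fujiwara}. Nicola and Trapasso \cite{nt} proved it for the Sj\"ostrand class, which contains the Fourier transforms of finite measures used by It\^o and by Albeverio and H\o egh-Krohn \cite{ito}. Their argument needs a quadratic Hamiltonian. In the range $1<\alpha<2$ the closest results known to us are two. Erdo\u{g}an, Goldberg and Green \cite{egg} obtain a global dispersive bound for the smoothed evolution when $n=2$, $\alpha\ge3/2$ and $V$ decays, under spectral assumptions. Kanai, Muramatsu and Sugiyama \cite{kms} describe the wave front set of $L^2$ solutions for smooth $V$. Neither treats the values of the unsmoothed kernel or of its sliced approximations.

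Our purpose is to carry both approaches of \cite{hatz} over to \eqref{eq}, in every dimension, and to find exactly how regular the potential has to be. For $s\ge0$ let $\B_s$ be the Banach space of real functions
\begin{equation}
V(x)=\int e^{i\eta\cdot x}d\mu(\eta),\qquad
\|V\|_s=\int(1+|\eta|)^s\,d|\mu|(\eta)<\infty, \label{class}
\end{equation}
where $\mu$ is a complex measure. No decay is required, so periodic and quasi-periodic potentials are allowed. The two relevant exponents are
\begin{equation}
\gamma=\frac{n(2-\alpha)}2,\qquad s_*=\max\Big\{0,\gamma-\frac\alpha2\Big\}.
\end{equation}
The paper is arranged as follows.

In \textit{Section 2} we expand the evolution operator in momentum transfers. For $V\in\B_{s_*}$ the propagator is continuous and obeys, on bounded time intervals, the same pointwise and dispersive bounds as the free one (Theorem 1). For $V\in\B_\gamma$ the sliced kernels converge to it locally uniformly (Theorem 2). Below either exponent the corresponding kernels are nowhere locally bounded for a generic potential (Theorem 3). In particular the theorem of \cite{nt} becomes false for every $\alpha\in(1,2)$.

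In \textit{Section 3} we prove that for $V\in\B_{s_*}$ the propagator is asymptotic to the Van Vleck amplitude times $e^{iS}$, where $S$ is the action of the straight path (Theorem 4). The real-time formula of \cite{hatz} is the case $n=1$, $V=0$. We also correct the regime of validity stated there.

In the \textit{Appendices} we prove the two oscillatory integral estimates on which the text relies, and the optimality of the exponents.

\section{The Hamiltonian approach}

We write $T(p)=|p|^\alpha/\alpha$ and $\hat T=T(\hat p)$. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending only on $n$ and $\alpha$, and $A\asymp B$ means $A\lesssim B\lesssim A$. For $t>0$ consider the unitary operators
\begin{equation}
U(t)=e^{-it(\hat T+V)},\qquad
U_N(t)=\big(e^{-i\epsilon\hat T}e^{-i\epsilon V}\big)^N,\quad \epsilon=t/N,
\end{equation}
and their distribution kernels $K(t;x,y)$ and $K_N(t;x,y)$. The second kernel is the phase space path integral with $N$ slices.

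Since $V$ is bounded, the Dyson series
\begin{equation}
U(t)=\sum_{k\ge0}(-i)^k\int_{\Sigma_k}
e^{-i\tau_k\hat T}Ve^{-i\tau_{k-1}\hat T}\cdots Ve^{-i\tau_0\hat T}\,d^kt \label{dyson}
\end{equation}
converges in norm. Here $\Sigma_k=\{0<t_1<\dots<t_k<t\}$ and $\tau_j=t_{j+1}-t_j$, with $t_0=0$ and $t_{k+1}=t$. Put $[u]=\epsilon\lfloor u/\epsilon\rfloor$. The operator $e^{it\hat T}U_N(t)$ is the time-ordered exponential of the step function $-ie^{i[u]\hat T}Ve^{-i[u]\hat T}$. Therefore $U_N(t)$ is also given by \eqref{dyson}, with the $\tau_j$ computed from $[t_1],\dots,[t_k]$.

We now insert \eqref{class}, which turns \eqref{dyson} into a sum over paths with jumping momentum. This representation goes back to \cite{ito,maslov}. For momentum transfers $\eta_1,\dots,\eta_k$ set
\[
q_0=0,\qquad q_j=\eta_1+\dots+\eta_j,\qquad Q=|\eta_1|+\dots+|\eta_k|.
\]
Moving the plane waves to the left we obtain
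\begin{equation}
e^{-i\tau_k\hat T}e^{i\eta_k\cdot x}\cdots e^{i\eta_1\cdot x}e^{-i\tau_0\hat T}
=e^{iq_k\cdot x}\exp\Big(-i\sum_{j=0}^k\tau_jT(\hat p+q_j)\Big). \label{jump}
\end{equation}
With $z=x-y$ we are thus led to the phase and the integrals
\begin{equation}
\begin{gathered}
\phi(p)=p\cdot z-\sum_{j=0}^k\tau_jT(p+q_j),\\
I[a]=\frac1{(2\pi)^n}\int e^{i\phi(p)}a(p)\,dp,\qquad J_k[a]=\int_{\Sigma_k}I[a]\,d^kt.
\end{gathered}\label{phase}
\end{equation}
The amplitude $a$ has compact support and is measured by
\begin{equation}
\|a\|_X=\|a\|_{L^\infty}+\sum_{j=1}^n\|\partial^ja\|_{L^{n/j}},
\end{equation}
where $\partial^j$ collects the weak derivatives of order $j$. This norm is invariant under translations and dilations.

For $\alpha=2$ the integrals are Gaussian. For $\alpha<2$ the phase has up to $k+1$ singular points, and we need bounds that are uniform in their number and position. Let $P$ be the classical momentum, defined by $t\nabla T(P)=z$, so that $|P|=|z/t|^{1/(\alpha-1)}$. Choose any $L$ and the corresponding $r$ with
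\begin{equation}
L\ge\max\{t^{-1/\alpha},|P|,|q_0|,\dots,|q_k|\},\qquad r=t^{-1/2}L^{1-\alpha/2}. \label{L}
\end{equation}
Then $r\le L$ and $r^n=t^{-n/2}L^\gamma$. Appendix A shows that, for a constant $C_0=C_0(n,\alpha)\ge1$,
\begin{equation}
|\nabla\phi(p)|\gtrsim t|p-P|^{\alpha-1}\quad\text{if}\quad
|p-P|\ge\max\Big\{\frac{|P|}4,\,C_0\max_j|q_j|\Big\}, \label{far}
\end{equation}
and that
\begin{equation}
|I[a]|\lesssim\|a\|_X\min\{r,1/m\}^n,\qquad m=\inf_{{\rm supp}\,a}|\nabla\phi|. \label{est1}
\end{equation}
Integration over the time of one transfer selects the momenta for which that transfer nearly conserves the energy. Appendix B shows that this gains a factor $r/|\eta_l|$:
\begin{equation}
\Big|\int_{t_{l-1}}^{t_{l+1}}I[a]\,dt_l\Big|\lesssim\|a\|_X\,\frac{t\,r^{n+1}}{|\eta_l|}\,\Lambda,
\qquad
\Lambda=\begin{cases}1,&n\ge2,\\ \log^2(2L/r),&n=1.\end{cases} \label{est2}
\end{equation}

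Fix a smooth radial function $\chi$ equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$. Put $\chi_M(p)=\chi(p/M)$ and $\psi(p)=\chi(p)-\chi(2p)$. By \eqref{far} and \eqref{est1},
\[
|I[\chi_{M'}-\chi_M]|\lesssim(tM^{\alpha-1})^{-n},\qquad M'\ge M\ge2C_0L.
\]
Hence $I=\lim_{M\to\infty}I[\chi_M]$ exists, is jointly continuous in $z$, the $\tau_j\ge0$ and the $q_j$ for $t>0$, and satisfies $|I|\lesssim r^n$. The bound \eqref{est1} is polynomial in $z$ and uniform in $M$, so the limit also holds for tempered distributions. Consequently $e^{iq_k\cdot x}I$ is the kernel of \eqref{jump}. We put $J_k=\int_{\Sigma_k}I\,d^kt=\lim_M J_k[\chi_M]$.

Let $\ell\ge t^{-1/\alpha}$ be any number with $|P|\le4C_0(\ell+Q)$. We claim that
\begin{equation}
|J_k[a]|\lesssim\|a\|_X\,c_k\,t^{-n/2}\ell^\gamma\Big(1+\frac Q\ell\Big)^{s_*},
\qquad c_k=(1+k^2)\frac{t^k}{k!}. \label{main}
\end{equation}
Take $L=4C_0(\ell+Q)$ and $\|a\|_X=1$. If $Q\le\ell$, the claim follows from \eqref{est1}. If $Q>\ell$, then $L\asymp Q$ and some $l$ has $|\eta_l|\ge Q/k$. We apply \eqref{est2} to $t_l$. The other times fill a simplex of volume $t^{k-1}/(k-1)!$, so
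\[
|J_k[a]|\lesssim c_k\,t^{-n/2}Q^\gamma(tQ^\alpha)^{-1/2}\Lambda,
\qquad tQ^\alpha\ge(Q/\ell)^\alpha>1.
\]
There are two cases.
\begin{enumerate}
\item \textit{Two or more dimensions.} The right side is at most $c_kt^{-n/2}\ell^\gamma(Q/\ell)^{\gamma-\alpha/2}$.
\item \textit{One dimension.} Here $L/r\asymp(tQ^\alpha)^{1/2}$, so $\Lambda\lesssim(tQ^\alpha)^{1-1/\alpha}$. This gives $(tQ^\alpha)^{-1/2}\Lambda\lesssim(tQ^\alpha)^{-\gamma/\alpha}\le(Q/\ell)^{-\gamma}$.
\end{enumerate}
In both cases \eqref{main} follows.

Put $Y=1+t^{1/\alpha}Q$. Since $1+Q/\ell\le Y\le(1+t^{1/\alpha})\prod_j(1+|\eta_j|)$, we have
\begin{equation}
\sum_kc_k\int Y^s\,d|\mu|^k\lesssim C_s(t):=(1+t)^{s/\alpha}e^{2t\|V\|_s},
\qquad 0\le s\le\gamma. \label{sum}
\end{equation}
Let $V\in\B_{s_*}$ and choose $\ell=t^{-1/\alpha}+|P|$. By \eqref{main} and \eqref{sum} the expression
\begin{equation}
K(t;x,y)=\sum_{k\ge0}(-i)^k\int e^{iq_k\cdot x}J_k\;d\mu(\eta_1)\cdots d\mu(\eta_k) \label{K}
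\end{equation}
converges absolutely, with a majorant that is locally uniform in $(t,x,y)$. It is therefore continuous. To see that it is the kernel of $U(t)$, take a matrix element of \eqref{dyson} between Schwartz functions. The operators \eqref{jump} are unitary, so the time integrals may be done before the $\mu$-integrals. The bounds \eqref{est1} and \eqref{main} then allow the $(x,y)$-integral to be exchanged first with the former and then with the latter.

The same estimates yield a dispersive bound. For $\rho\in2^{\mathbb Z}$ let $a_\rho(p)=|p|^{-\gamma}\psi(p/\rho)$, so that $\|a_\rho\|_X\lesssim\rho^{-\gamma}$. The kernel of $U(t)a_\rho(\hat p)$ is \eqref{K} with $J_k[a_\rho]$ in place of $J_k$. If $|P|\le4C_0(t^{-1/\alpha}+Q)$, the volume of the support and \eqref{main} with $\ell=t^{-1/\alpha}$ give
\begin{equation}
|J_k[a_\rho]|\lesssim c_k\,\rho^{-\gamma}\min\{\rho^n,t^{-n/\alpha}\}\,Y^{s_*}. \label{dyad}
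\end{equation}
Suppose instead that $|P|>4C_0(t^{-1/\alpha}+Q)$. For $\rho\notin[|P|/4,4|P|]$, inequality \eqref{far} gives $m\gtrsim t|P|^{\alpha-1}\ge t^{1/\alpha}$, so \eqref{dyad} follows from \eqref{est1}. For the at most five remaining values of $\rho$, \eqref{est1} with $L=|P|$ gives $|J_k[a_\rho]|\lesssim c_kt^{-n/2}$. As $0<\gamma<n$ and $(n-\gamma)/\alpha=n/2$, in all cases
\[
\sum_\rho|J_k[a_\rho]|\lesssim c_k\,t^{-n/2}Y^{s_*}.
\]
We combine this with \eqref{sum} and with the $L^2$ identity $f=\sum_\rho a_\rho(\hat p)|\hat p|^\gamma f$, and arrive at the following result.

\head{Theorem 1}
Let $n\ge1$, $1<\alpha<2$ and $V\in\B_{s_*}$. The propagator is given by \eqref{K} and is continuous on $(0,\infty)\times\R^n\times\R^n$. It satisfies
\begin{equation}
|K(t;x,y)|\lesssim C_{s_*}(t)\;t^{-\frac n\alpha}
\Big(1+\frac{|x-y|}{t^{1/\alpha}}\Big)^{\frac\gamma{\alpha-1}}, \label{bound}
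\end{equation}
and for every Schwartz function $f$
\begin{equation}
\|U(t)f\|_{L^\infty}\lesssim C_{s_*}(t)\;t^{-\frac n2}\,\big\|(-\nabla^2)^{\frac\gamma2}f\big\|_{L^1}. \label{disp}
\end{equation}
\medskip

Note that $s_*=0$ exactly when $\alpha\ge2n/(n+1)$, which always holds in one dimension. For $\alpha=2$ the use of an integrable $\mathcal FV$ in dispersive bounds is due to \cite{jss}. Unlike the bound of \cite{egg}, \eqref{disp} gives no decay as $t\to\infty$. It holds, however, for all $n$ and $\alpha$, with no decay or spectral condition on $V$.

We turn to the sliced kernels. The times are now discrete, so \eqref{est2} is not available. Let $I_N$ be the value of $I$ at the times $[t_1],\dots,[t_k]$. By \eqref{est1},
\[
|I|+|I_N|\lesssim t^{-n/2}(t^{-1/\alpha}+|P|)^\gamma\,Y^\gamma .
\]
For $V\in\B_\gamma$ this majorant is summable by \eqref{sum}. Hence $K_N$ is given by \eqref{K} with $I_N$ in place of $I$, and for each $d>0$
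\[
\sup_{|x-y|\le d}|K_N-K|\le\sum_k\int d|\mu|^k\int_{\Sigma_k}\sup_{|z|\le d}|I_N-I|\;d^kt .
\]
Since $|[t_j]-t_j|\le t/N$ and $I$ is uniformly continuous on compact sets, the integrand tends to zero. Dominated convergence gives the next theorem.

\head{Theorem 2}
Let $V\in\B_\gamma$ and $t>0$. Every $K_N(t;\cdot,\cdot)$ is continuous and obeys \eqref{bound} with $C_\gamma(t)$ in place of $C_{s_*}(t)$, uniformly in $N$. Moreover $K_N\to K$ as $N\to\infty$, uniformly on every set where $|x-y|$ is bounded.
\medskip

Both exponents are optimal. We call a distribution \textit{nowhere locally bounded} if it agrees with a bounded function on no nonempty open set. A property is \textit{generic} if it holds on a countable intersection of dense open sets. The following is proved in Appendix C.

\head{Theorem 3}
Fix $t>0$.
\begin{enumerate}
\item If $0\le s<s_*$, then for generic $V\in\B_s$ the propagator $K(t;\cdot,\cdot)$ is nowhere locally bounded on $\R^{2n}$.
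\item If $0\le s<\gamma$, then for generic $V\in\B_s$ all the kernels $K_N(t;\cdot,\cdot)$, $N\ge2$, are nowhere locally bounded on $\R^{2n}$.
\end{enumerate}
Both statements also hold in the subspace of $2\pi\mathbb Z^n$-periodic potentials.
\medskip

The interval $s_*\le s<\gamma$ is never empty. For such $s$ a generic potential has a continuous propagator, although none of its path integrals with two or more slices is bounded near any point.

\section{The Lagrangian approach}

The Legendre transform of the Hamiltonian is the Lagrangian
$\frac{\alpha-1}\alpha|\dot x|^{\alpha/(\alpha-1)}-V(x)$.
Along the free classical path $x_{cl}(u)=y+uz/t$, $0\le u\le t$, its action is
\begin{equation}
S=S_0-\int_0^tV(x_{cl}(u))\,du,\qquad S_0=\frac{\alpha-1}\alpha\lambda,\qquad
\lambda=t|P|^\alpha=\Big(\frac{|z|^\alpha}t\Big)^{\frac1{\alpha-1}}. \label{action}
\end{equation}
The Hessian of $T$ at $P$ has the eigenvalue $(\alpha-1)|P|^{\alpha-2}$ along $P$ and $|P|^{\alpha-2}$ in the other directions. The Van Vleck amplitude is therefore
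\begin{equation}
\mathcal A=\frac{|\det\partial_x\partial_yS_0|^{1/2}}{(2\pi i)^{n/2}}
=\frac{e^{-i\pi n/4}}{(2\pi t)^{n/2}\sqrt{\alpha-1}}
\Big|\frac{x-y}t\Big|^{\frac{n(2-\alpha)}{2(\alpha-1)}}. \label{VV}
\end{equation}
The fluctuations of the momentum around $P$ have the size
\begin{equation}
\Delta=|P|\lambda^{-1/2}=t^{-1/\alpha}\lambda^{\frac{2-\alpha}{2\alpha}},
\qquad |\mathcal A|\asymp\Delta^n=t^{-n/2}|P|^\gamma. \label{Delta}
\end{equation}

We compare \eqref{K} with $\mathcal Ae^{iS}$ term by term. Assume $\lambda\ge16C_0^2$, and let $\bar q=t^{-1}\sum_j\tau_jq_j$ be the time average of the transferred momentum. We shall show that
\begin{equation}
\Big|J_k-\mathcal Ae^{iS_0}\int_{\Sigma_k}e^{-i\bar q\cdot z}d^kt\Big|
\lesssim c_k\,\Delta^n\,Y^{s_*}\Big(\lambda^{-\frac12}+\min\Big\{1,\frac{Q^2}{\Delta^2}\Big\}\Big). \label{comp}
\end{equation}
For $Q\ge\Delta$ it suffices to bound the two terms separately, using \eqref{main} with $\ell=|P|$.

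Let $Q<\Delta$, so that $C_0Q\le|P|/4$. A translation in $p$ gives $I=e^{-i\bar q\cdot z}I'$, where $I'$ is built from the points $q_j'=q_j-\bar q$. These satisfy $|q_j'|\le Q$ and $\sum_j\tau_jq_j'=0$. Put $a(p)=\chi(4(p-P)/|P|)$. For large $M$ we have $|p-P|\ge|P|/4$ on the support of $\chi_M-a$. Thus \eqref{far} and \eqref{est1} give
\begin{equation}
|I'-I'[a]|\lesssim(t|P|^{\alpha-1})^{-n}=\Delta^n\lambda^{-n/2}. \label{e1}
\end{equation}
On the support of $a$ write $\sum_j\tau_jT(p+q_j')=tT(p)+E(p)$. The segments from $p$ to $p+q'_j$ stay at distance at least $|P|/4$ from the origin, and the linear terms in Taylor's formula cancel. Hence
\[
|\partial^jE|\lesssim tQ^2|P|^{\alpha-2-j}=\frac{Q^2}{\Delta^2}|P|^{-j},\qquad 0\le j\le n,
\]
so that $\|a(e^{-iE}-1)\|_X\lesssim Q^2/\Delta^2$. We apply \eqref{est1} to the free phase, with $L=|P|$ and $r=\Delta$, and find
\begin{equation}
\Big|I'[a]-\frac1{(2\pi)^n}\int e^{i(p\cdot z-tT(p))}a(p)\,dp\Big|
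\lesssim\Delta^n\frac{Q^2}{\Delta^2}. \label{e2}
\end{equation}
With $p=|P|\xi$ and $\omega=P/|P|$ the subtracted term becomes
\begin{equation}
\frac{|P|^n}{(2\pi)^n}\int e^{i\lambda(\xi\cdot\omega-T(\xi))}\chi(4(\xi-\omega))\,d\xi
=\mathcal Ae^{iS_0}\big(1+O(\lambda^{-1})\big). \label{e3}
\end{equation}
Here we used the stationary phase formula \eqref{sp} at the only critical point $\xi=\omega$. Together \eqref{e1}--\eqref{e3} prove \eqref{comp}.

Since $\bar q=\sum_l\eta_l(t-t_l)/t$, we have
\[
q_k\cdot x-\bar q\cdot z=\sum_{l=1}^k\eta_l\cdot x_{cl}(t_l).
\]
When inserted in \eqref{K}, the main terms of \eqref{comp} therefore add up to
\[
\mathcal Ae^{iS_0}\sum_k(-i)^k\int_{\Sigma_k}\prod_{l=1}^kV(x_{cl}(t_l))\,d^kt=\mathcal Ae^{iS}.
\]
The error terms containing $\lambda^{-1/2}$ are summed by \eqref{sum}. For the others we use $\min\{1,Q^2/\Delta^2\}\le k\sum_l\min\{1,|\eta_l|^2/\Delta^2\}$. Their sum is then at most a constant times
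\[
\Delta^n(1+t)^{s_*/\alpha}\,\Omega(\Delta)\sum_{k\ge1}k^2c_k\|V\|_{s_*}^{k-1},
\]
where
\begin{equation}
\Omega(\Delta)=\int\min\Big\{1,\frac{|\eta|^2}{\Delta^2}\Big\}(1+|\eta|)^{s_*}d|\mu|(\eta).
\end{equation}
By dominated convergence $\Omega(\Delta)\to0$ as $\Delta\to\infty$. By \eqref{Delta}, $\Delta\to\infty$ when $\lambda\to\infty$ with $t$ bounded. The remaining range $1\le\lambda\le16C_0^2$ is covered by \eqref{bound}. We have proved the following.

\head{Theorem 4}
Let $V\in\B_{s_*}$ and $t_{\max}>0$. There is a constant $C$, depending only on $n$, $\alpha$, $t_{\max}$ and $\|V\|_{s_*}$, such that for $0<t\le t_{\max}$ and $|x-y|^\alpha\ge t$
\begin{equation}
\Big|\frac{K(t;x,y)}{\mathcal A}-e^{iS}\Big|\le C\big(\lambda^{-1/2}+t\,\Omega(\Delta)\big). \label{asym}
\end{equation}
In particular $K=\mathcal Ae^{iS}(1+o(1))$ as $|x-y|^\alpha/t\to\infty$, uniformly in $x$, $y$ and $t\le t_{\max}$.
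\medskip

The theorem covers short times at fixed $x\ne y$, as well as large distances at any fixed time. It shows that the power of $|x-y|$ in \eqref{bound} is exact for every $V\in\B_{s_*}$. By Theorem 3 it fails on every larger space $\B_s$. If $V\in\B_{s_*+2}$, the right side of \eqref{asym} is $O(\lambda^{-1/2}+t^2|P|^{\alpha-2})$.

For $n=1$ and $V=0$, the expression $\mathcal Ae^{iS_0}$ is the real-time amplitude of \cite[Section 3]{hatz}, with $\hbar=R_\alpha=1$ and $(2m)^{\alpha/2}=\alpha$ in the notation used there. Its Euclidean continuation is presented in \cite{hatz} as the long-time limit at fixed position. That interpretation cannot hold for $\alpha<2$. In this limit the stable density decays like $t^{-1/\alpha}$, whereas the continued amplitude decays like $t^{-1/(2\alpha-2)}$. The formula is valid in real time and in the opposite regime $t\ll|x-y|^\alpha$.

Finally, as $\alpha\to2^-$ we have $\mathcal A\to(2\pi it)^{-n/2}$, $S_0\to|x-y|^2/2t$ and $\gamma,s_*\to0$. This agrees with the Gaussian propagator and with \cite{nt}.

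\section{Conclusion}

For $1<\alpha<2$ we have extended the path integral over symmetric stable L\'evy flights from the free particle to a particle in a potential, in real time and in any dimension. On the scale $\B_s$, $s\ge0$, the answer is complete. The propagator is continuous for all $V\in\B_s$ if and only if $s\ge n-(n+1)\alpha/2$. The sliced kernels are continuous and converge locally uniformly for all $V\in\B_s$ if and only if $s\ge n-n\alpha/2$. The difference comes from the integration over the scattering times, which is lost when time is made discrete. Under the weaker condition the Lagrangian formula gives the leading term of the propagator at short times and at large distances.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

In Appendices A and B the numbers $\tau_j\ge0$ have sum $t$, the points $q_0,\dots,q_k$ are arbitrary, and $L,r$ are as in \eqref{L}. We begin with some elementary facts.

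For $p\ne p'$ and $\rho=|p-p'|$,
\begin{equation}
\begin{split}
(\nabla T(p)-\nabla T(p'))\cdot(p-p')&\ge(\alpha-1)\rho^2(\rho+|p'|)^{\alpha-2},\\
|\nabla T(p)-\nabla T(p')|&\lesssim\rho(\rho+|p'|)^{\alpha-2}\le\rho^{\alpha-1}.
\end{split}\label{mono}
\end{equation}
The first line follows by integrating the Hessian of $T$ along the segment. So does the second if $\rho\le|p'|/2$, and otherwise both gradients are $O(\rho^{\alpha-1})$.

To obtain \eqref{far}, write
\[
\nabla\phi(p)=t\big(\nabla T(P)-\nabla T(p)\big)+\sum_j\tau_j\big(\nabla T(p)-\nabla T(p+q_j)\big).
\]
If $|p-P|\ge|P|/4$, the first term has modulus $\gtrsim t|p-P|^{\alpha-1}$. The sum is $O(t\max_j|q_j|^{\alpha-1})$. Thus \eqref{far} holds for $C_0$ large enough.

For a ball $B$ put $[f]_B=\sum_{j=1}^n\|\partial^jf\|_{L^{n/j}(B)}$ and $\|f\|_{X(B)}=\|f\|_{L^\infty(B)}+[f]_B$. By H\"older's inequality, a product of factors in $L^{n/j_1},\dots,L^{n/j_\nu}$ lies in $L^{n/j}$, where $j=j_1+\dots+j_\nu\le n$. The Leibniz and chain rules, justified by mollification, then give
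\begin{equation}
\|f_1f_2\|_{X(B)}\lesssim\|f_1\|_{X(B)}\|f_2\|_{X(B)},\qquad
\|g\circ f\|_{X(B)}\le C_g(1+[f]_B)^n. \label{alg}
\end{equation}
Here $g$ is any smooth function that is bounded together with its derivatives. If $B$ has centre $c$ and radius $\rho$, then
\begin{equation}
[\nabla T]_B\lesssim\rho(\rho+|c|)^{\alpha-2}. \label{TX}
\end{equation}
Indeed, $\partial^j\nabla T$ is homogeneous of degree $\alpha-1-j>-n$ for $j\le n$, so it is a weak derivative. If $|c|>2\rho$, its norm in $L^{n/j}(B)$ is $\lesssim\rho^j|c|^{\alpha-1-j}\le\rho|c|^{\alpha-2}$. If $|c|\le2\rho$, the norm is $\lesssim\big(\int_{|p|\le3\rho}|p|^{(\alpha-1)n/j-n}dp\big)^{j/n}\lesssim\rho^{\alpha-1}$.

The phase $\phi$ is $C^1$, strictly concave and tends to $-\infty$. It has one critical point $p_c$, and $|p_c-P|\le C_0L$ by \eqref{far}. Define
\[
G(\rho)=\rho\sum_j\tau_j(\rho+|p_c+q_j|)^{\alpha-2}.
\]
Since $|p_c+q_j|\lesssim L$ and $tL^{\alpha-2}=r^{-2}$, we have
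\begin{equation}
\theta^{\alpha-1}G(\rho)\le G(\theta\rho)\le\theta G(\rho)\quad(\theta\ge1),\qquad
G(\rho)\gtrsim\frac\rho{r^2}\quad(\rho\le4C_0L). \label{G}
\end{equation}
We sum \eqref{mono} and \eqref{TX} with the weights $\tau_j$. For $|p-p_c|=\rho$ this gives
\begin{equation}
|\nabla\phi(p)|\asymp G(\rho),\qquad
\phi(p_c)-\phi(p)\gtrsim\rho\,G(\rho),\qquad
[\nabla\phi]_{B(p_c,4\rho)}\lesssim G(\rho). \label{geom}
\end{equation}
The middle bound comes from integrating the radial derivative of $\phi$.

\head{Proposition 1}
Estimate \eqref{est1} holds, with a constant independent of $k$.

\head{Proof}
We decompose dyadically around the critical point, as is done for smooth convex phases in \cite{bnw}. The singularities of $\phi$ allow $n$ integrations by parts, and these suffice because $\alpha>1$.

Let $\|a\|_X=1$ and $a^\rho=a\,\psi((p-p_c)/\rho)$ for $\rho\in2^{\mathbb Z}$. Clearly $|I[a^\rho]|\lesssim\rho^n$. By \eqref{G} and \eqref{geom}, the vector $\nabla\phi/G(\rho)$ lies in a fixed annulus on a neighbourhood of the support of $a^\rho$. Choose a smooth compactly supported $g$ equal to $\xi/|\xi|^2$ on this annulus, and put
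\[
w=\frac1{G(\rho)}\,g\Big(\frac{\nabla\phi}{G(\rho)}\Big).
\]
Then $e^{i\phi}=-iw\cdot\nabla e^{i\phi}$ near the support. Also $\|w\|_{X(B(p_c,4\rho))}\lesssim1/G(\rho)$ by \eqref{alg} and \eqref{geom}. With $\mathcal Df=i\,{\rm div}(wf)$ we get
\[
\int e^{i\phi}a^\rho\,dp=\int e^{i\phi}\,\mathcal D^na^\rho\,dp.
\]
Each step is legitimate, since $e^{i\phi}$ is $C^1$ and $w\mathcal D^ja^\rho$ is a compactly supported $W^{1,1}$ function for $j<n$. Every term of $\mathcal D^na^\rho$ is a product of $n$ factors $w$ and one factor $a^\rho$, carrying $n$ derivatives in total. By H\"older's inequality its $L^1$ norm is $\lesssim G(\rho)^{-n}$. Hence
\[
|I[a^\rho]|\lesssim\min\{\rho^n,G(\rho)^{-n}\}.
\]
By \eqref{G} the sum over $\rho$ is $\lesssim r^n+G(r)^{-n}\lesssim r^n$. Moreover $a^\rho=0$ unless $G(\rho)\gtrsim m$, so the sum is also $\lesssim m^{-n}$. \qed

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
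\setcounter{equation}{0}

Fix $l$ with $\eta=q_l-q_{l-1}\ne0$ and put $R=|\eta|$, so that $R\le2L$. Varying $t_l$ amounts to setting $\tau_l=u$ and $\tau_{l-1}=\sigma-u$, where $0\le u\le\sigma\le t$. The phase becomes
\begin{equation}
\phi_u=\phi_0-uD,\qquad D(p)=T(p+q_l)-T(p+q_{l-1}),
\end{equation}
where $D$ is the change of kinetic energy in the transfer. We write $I_u[a]$ for the corresponding integral.

\head{Proposition 2}
We have $\big|\int_0^\sigma I_u[a]\,du\big|\lesssim\|a\|_X\,t\,r^{n+1}\Lambda/R$, which is \eqref{est2}.

\head{Proof}
Let $\|a\|_X=1$.

\textit{Choice of the centre.} The maximum point $p(u)$ of $\phi_u$ is unique and bounded, hence continuous in $u$. If $D(p(0))\le0$, take $u_*=0$. Otherwise, if $D(p(\sigma))\ge0$, take $u_*=\sigma$. In the remaining case let $u_*$ be a zero of $D(p(u))$. With $p_*=p(u_*)$ we always have
\begin{equation}
(u-u_*)D(p_*)\le0,\qquad 0\le u\le\sigma. \label{sign}
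\end{equation}
Let $G$ be the function attached to $\phi_{u_*}$ in Appendix A.

\textit{Distant momenta.} Choose a dyadic $\rho_1\in[2C_0L,4C_0L)$. On the support of $a\,(1-\chi((p-p_*)/\rho_1))$ we have $|p-P|\ge C_0L$. There \eqref{far} gives $|\nabla\phi_u|\gtrsim tL^{\alpha-1}=L/r^2$. By Proposition 1 this part contributes at most a constant times $t(r^2/L)^n\le2t\,r^{n+1}/R$.

\textit{The shells.} It remains to treat $a^\rho=a\,\psi((p-p_*)/\rho)$ for dyadic $\rho\le\rho_1$. Put $c=p_*+q_{l-1}$ and
\[
b=R(R+\rho+|c|)^{\alpha-2},\qquad b_0=RL^{\alpha-2}=\frac R{tr^2},
\]
so that $b\gtrsim b_0$. On the ball $B=B(p_*,4\rho)$ we have
\begin{equation}
|\nabla D|\gtrsim b,\qquad [D]_B\lesssim\rho\,b. \label{D}
\end{equation}
The first bound follows from the first line of \eqref{mono}. For the second, write $D(p)=\int_0^1\eta\cdot\nabla T(p+q_{l-1}+\theta\eta)\,d\theta$ and use \eqref{TX}:
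\[
[D]_B\lesssim R\rho\int_0^1(\rho+|c+\theta\eta|)^{\alpha-2}d\theta\lesssim R\rho\,(R+\rho+|c|)^{\alpha-2}.
\]
The last step holds pointwise in $\theta$ if $R\le(\rho+|c|)/2$. Otherwise it follows from $\int_0^1|c+\theta\eta|^{\alpha-2}d\theta\lesssim R^{\alpha-2}$, which is true because $\alpha>1$.

Let $\delta=\kappa\rho b$, where the constant $\kappa=\kappa(n,\alpha)>0$ is fixed below. Using the one-dimensional cutoff $\chi$ we split
\[
a^\rho=a'+a'',\qquad a'=a^\rho\chi(D/\delta).
\]
We apply \eqref{alg} and \eqref{D} with $g(\zeta)=\chi(\zeta)$ and with $g(\zeta)=(1-\chi(\zeta))/\zeta$. This gives $\|a'\|_X\lesssim1$ and $\|a''/D\|_X\lesssim1/\delta$.

\textit{Large energy change.} For $a''$ we integrate in $u$ exactly and use Proposition 1 or the volume of the support:
\begin{equation}
\Big|\int_0^\sigma I_u[a'']\,du\Big|=\big|I_\sigma[a''/D]-I_0[a''/D]\big|
\lesssim\frac{\min\{\rho,r\}^n}{\rho\,b_0}. \label{off}
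\end{equation}

\textit{Small energy change.} Let $p$ lie in the support of $a'$, so that $|D(p)|\le2\kappa\rho b$, and put $v=u-u_*$. Since $\nabla\phi_u=\nabla\phi_{u_*}-v\nabla D$, the bounds \eqref{geom} and \eqref{D} give
\begin{equation}
|\nabla\phi_u(p)|\ge\kappa_1|v|b-C_1G(\rho). \label{g1}
\end{equation}
On the other hand, the concavity of $\phi_u$, together with \eqref{geom} and \eqref{sign}, gives
\begin{align*}
2\rho|\nabla\phi_u(p)|&\ge\phi_u(p_*)-\phi_u(p)\\
&=\phi_{u_*}(p_*)-\phi_{u_*}(p)-vD(p_*)+vD(p)\\
&\ge2\kappa_2\rho\,G(\rho)-2\kappa\rho|v|b.
\end{align*}
Thus
\begin{equation}
|\nabla\phi_u(p)|\ge\kappa_2G(\rho)-\kappa|v|b. \label{g2}
\end{equation}
The positive constants $\kappa_1,\kappa_2,C_1$ do not depend on $\kappa$. Choose $\kappa=\kappa_1\kappa_2/(4C_1)$ and add $\kappa_2/(2C_1)$ times \eqref{g1} to \eqref{g2}. In view of \eqref{G} the result is
\[
|\nabla\phi_u(p)|\gtrsim G(\rho)+|v|b\gtrsim\frac\rho{r^2}+|v|b_0 .
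\]
Proposition 1 and the volume bound now yield
\begin{equation}
|I_u[a']|\lesssim\Big(\frac1\rho+\frac\rho{r^2}+|u-u_*|\,b_0\Big)^{-n}. \label{on}
\end{equation}

\textit{Summation.} Let $n\ge2$. The $u$-integral of \eqref{on} is $\lesssim b_0^{-1}\min\{\rho,r^2/\rho\}^{n-1}$. The dyadic sums of this quantity and of \eqref{off} are both $\lesssim r^{n-1}/b_0=t\,r^{n+1}/R$.

Let $n=1$. For $\rho\le r^2/R$ we bound the contribution of $a^\rho$ by $Ct\rho$, and these terms add up to $O(tr^2/R)$. There are $O(\log(2L/r))$ other shells. By \eqref{off} and \eqref{on}, each contributes at most a constant times
\[
\frac1{b_0}\big(1+\log(1+t\,b_0r)\big)=\frac{tr^2}R\big(1+\log(1+R/r)\big).
\]
Since $R\le2L$, the total is $\lesssim tr^2\Lambda/R$. \qed

\section*{Appendix C}
\renewcommand{\theequation}{C.\arabic{equation}}
\setcounter{equation}{0}

We use two classical results.
\begin{itemize}
\item \textit{Stationary phase} \cite[Theorems 7.7.1, 7.7.5, 7.7.6]{hormander}. Let $h\in C_c^\infty(\R^\nu)$, and let $\Theta$ be real and smooth near the support of $h$. If $\Theta$ has no critical point there, then $\int e^{i\lambda\Theta}h=O(\lambda^{-M})$ for every $M$. If it has exactly one, $\xi_0$, with nondegenerate Hessian $\Theta''$, then
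\begin{equation}
\int e^{i\lambda\Theta}h\,d\xi=\Big(\frac{2\pi}\lambda\Big)^{\frac\nu2}
\frac{e^{i\lambda\Theta(\xi_0)+\frac{i\pi}4{\rm sgn}\,\Theta''}}{|\det\Theta''|^{1/2}}
\big(h(\xi_0)+O(\lambda^{-1})\big). \label{sp}
\end{equation}
Both statements are uniform when $\Theta$ depends smoothly on a small parameter.
\item \textit{The inequalities of Chebyshev and Bernstein} \cite{rivlin}. If a polynomial $\Pi$ of degree at most $d$ satisfies $|\Pi|\le1$ on $[-\theta,\theta]$, where $0<\theta\le1$, then
\begin{equation}
|\Pi(1)|\le(2/\theta)^d,\qquad|\Pi'(0)|\le d/\theta. \label{cheb}
\end{equation}
Complex coefficients are allowed, as one sees by multiplying by a phase and taking real parts.
\end{itemize}

\head{Proof of Theorem 3}
Let $\mathcal U(V)$ denote either $U(t)$ or one of the operators $U_N(t)$, $N\ge2$. Put $\beta=\gamma-\alpha/2$ in the first case and $\beta=\gamma$ in the second, and assume $0\le s<\beta$. We show that the first Born term is large, and then that the other terms cannot cancel it on an open set of potentials. The idea of deriving a counterexample from the first Born term by a uniform boundedness argument comes from the work of Goldberg and Visan on $\alpha=2$ \cite{gv}. Constants below may depend on all the fixed data, but not on $R$.

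\textit{The first Born term.} Fix $x_0,y_0\in\R^n$, a unit vector $\omega$ and a real $h\in C_c^\infty(\R^n)$. For large $R$ define $f_R$ and $g_R$ by
\[
\mathcal Ff_R(p)=e^{-ip\cdot y_0}h(p/R),\qquad
\mathcal Fg_R(p)=e^{-ip\cdot x_0}h(p/R-\omega),
\]
where $\mathcal Ff(p)=\int e^{-ip\cdot x}f(x)\,dx$. Their $L^1$ norms do not depend on $R$, and their $L^2$ norms are $O(R^{n/2})$. Outside fixed neighbourhoods of $y_0$ and $x_0$ respectively, their $L^2$ norms are $O(R^{-M})$ for every $M$.

Put $F(V)=\langle g_R,\mathcal U(V)f_R\rangle$. By \eqref{dyson}, $F=\sum_kF_k$, where $F_k$ is a homogeneous polynomial of degree $k$ in $V$ and
\begin{equation}
|F_k(V)|\le CR^n\,\frac{(t\|V\|_s)^k}{k!}. \label{Fk}
\end{equation}
We extend the linear term $F_1$ to complex potentials and evaluate it at $W_R=e^{iR\omega\cdot x}$. We have
\begin{gather*}
Z(u):=\langle g_R,e^{-iu\hat T}W_Re^{-i(t-u)\hat T}f_R\rangle
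=e^{iR\omega\cdot x_0}\frac{R^n}{(2\pi)^n}\int e^{iR^\alpha\Theta(\xi,u)}h(\xi)^2d\xi,\\
\Theta(\xi,u)=R^{1-\alpha}\xi\cdot(x_0-y_0)-(t-u)T(\xi)-uT(\xi+\omega).
\end{gather*}
Then $F_1(W_R)$ equals $-i\int_0^tZ(u)\,du$ for $U$, and $-i\epsilon\sum_{j=1}^NZ(j\epsilon)$ for $U_N$.

We treat $R^{1-\alpha}(x_0-y_0)$ as a small parameter. When it vanishes, the only critical point of $\Theta$ in $\xi$ is $\xi(u)=-\theta(u)\omega$, where $(t-u)\theta^{\alpha-1}=u(1-\theta)^{\alpha-1}$. The function $\theta(u)$ increases strictly from $0$ to $1$ on $[0,t]$.
\begin{enumerate}
\item For $U_N$ take $h(\xi(\epsilon))=1$, with a support that avoids $0$ and the points $\xi(j\epsilon)$, $2\le j\le N$. The last of these points is $-\omega$. Only $Z(\epsilon)$ has a stationary point, and \eqref{sp} with $\nu=n$ gives $|F_1(W_R)|\ge cR^{n-n\alpha/2}$.
\item For $U$ take $h(-\omega/2)=1$, with a support that avoids $\xi(u)$ for $|u-t/2|\ge t/4$. Up to $O(R^{-M})$ we may insert a cutoff in $C_c^\infty(0,t)$ equal to $1$ on $[t/4,3t/4]$. A critical point in $(\xi,u)$ satisfies $\xi=\xi(u)$ and $|\xi|=|\xi+\omega|$, so it is $(-\omega/2,t/2)$. Minus the Hessian there is
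\[
\begin{pmatrix}H&v\\ v^T&0\end{pmatrix},\qquad H=t\,\partial^2T(\omega/2)>0,\quad v=2\nabla T(\omega/2)\ne0.
\]
Its determinant is $-(v^TH^{-1}v)\det H\ne0$. Formula \eqref{sp} with $\nu=n+1$ gives $|F_1(W_R)|\ge cR^{n-(n+1)\alpha/2}$.
\end{enumerate}
In both cases there is $c>0$ such that, for large $R$,
\begin{equation}
|F_1(W_R)|\ge cR^\beta. \label{lower}
\end{equation}

\textit{The full series.} Let $B,B'$ be open balls centred at $x_0,y_0$, and let $A$ be a positive integer. Let $\mathcal E$ be the set of $V\in\B_s$ such that
\[
|\langle g,\mathcal U(V)f\rangle|\le A\|g\|_{L^1}\|f\|_{L^1}
\quad\text{for all }g\in C_c^\infty(B),\ f\in C_c^\infty(B').
\]
This set is closed, because $\mathcal U(V)$ is norm continuous in $V$. Suppose that it contains a ball $\|V-V_0\|_s\le\delta$. Cut off $g_R$ and $f_R$ to $B$ and $B'$, and bound the tails by the unitarity of $\mathcal U(V)$. This gives $|F(V)|\le C$ on the ball, uniformly in $R$.

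Put $\varrho=\|V_0\|_s+\delta+1$ and
\[
d=\Big\lceil\frac{\log R}{\sqrt{\log\log R}}\Big\rceil,\qquad F^{(d)}=\sum_{k\le d}F_k .
\]
Then $d=o(\log R)$, while $(\log d!)/\log R\to\infty$. By \eqref{Fk}, $F-F^{(d)}\to0$ uniformly for $\|V\|_s\le\varrho$. Hence $|F^{(d)}|\le C+1$ on the ball for large $R$.

Let $\|V\|_s\le1$. Apply the first inequality of \eqref{cheb} to $\zeta\mapsto F^{(d)}(V_0+\zeta(V-V_0))$ with $\theta=\delta/\varrho$. It gives $|F^{(d)}(V)|\le(C+1)(2\varrho/\delta)^d$ on the whole unit ball. The second inequality, applied to $\zeta\mapsto F^{(d)}(\zeta V)$ with $\theta=1$, then gives
\[
|F_1(V)|\le d\,(C+1)(2\varrho/\delta)^d=R^{o(1)}.
\]
The real and imaginary parts of $W_R$ have norm $(1+R)^s$. Therefore $|F_1(W_R)|\le R^{s+o(1)}$, which contradicts \eqref{lower}.

So $\mathcal E$ is closed and has empty interior. If the kernel of $\mathcal U(V)$ is bounded on some open set, then $V$ belongs to such a set $\mathcal E$ with rational centres and radii. There are countably many of these sets, also when $N$ varies, and the theorem follows. For periodic potentials the same proof applies, with $\omega$ a coordinate vector and $R$ an integer. \qed

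\end{document}
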